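# Branching programs for CNFs of bounded treewidth: the optimal exponent, and any constant number of passes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Razgon proved that CNFs with $n$ variables and treewidth $k$ can require nondeterministic read-once branching programs of size $n^{k/c}$, for some constant $c$. We show that the optimal constant is $c=\log_2 3$. Monotone 2-CNFs of degree three can require size $n^{k\log_3 2-o(1)}$, while for $k\ge 11$ an OBDD of size $O_k(n^{k\log_3 2+1})$ always suffices. We also extend the $n^{\Omega(k)}$ bound to monotone programs making any constant number of passes, and to conjunctions of any constant number of OBDDs. For this we prove Razgon's 2022 conjecture on $d$-pathwidth.

## 1. Introduction

A *nondeterministic branching program* is a directed acyclic multigraph with one source and one sink, in which some arcs are labelled by literals. It accepts an assignment if all labels on some source–sink path are true. Its *size* is its number of arcs. The program is:

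- *read-once* (an NROBP) if no path mentions a variable twice;
- *$d$-pass* if every source–sink path is a concatenation of at most $d$ read-once paths (this is called "separable" in [5]);
- *monotone* if all labels are positive.

An OBDD is a deterministic read-once program with a fixed variable order, and is a special case of an NROBP. The treewidth of a CNF is that of its primal graph. For a graph $G$ put
$$\phi(G)=\bigwedge_{uv\in E(G)}(u\vee v),\qquad \psi(G)=\bigwedge_{e=uv\in E(G)}(u\vee e\vee v).$$
Their treewidths are at most $\operatorname{tw}(G)$ and $\max\{2,\operatorname{tw}(G)\}$, respectively. Throughout, $\log=\log_2$ and
$$\alpha=\log_3 2=0.6309\ldots$$

### Previous results

**One pass.** Razgon [1,2] proved an NROBP lower bound of $n^{k/c}$, with a large constant $c$, for formulas $\phi(G)$ of treewidth at most $k$ and degree at most five. Amarilli, Capelli, Monet and Senellart [6] generalised this to $2^{\Omega(\text{pathwidth})}$ for all monotone CNFs of bounded arity and degree. Even for OBDDs, the best lower bound I know of is $\Omega(n^{k/4})$ [3]. The standard upper bound is $O(n^k)$ [7].

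**Several passes.** The paper [1] asks what happens when variables may be read a constant number of times. If all $d$ passes use the *same* variable order, there is a lower bound of $\Omega(n^{k/(8d-4)})$ [4].

Different orders change the picture. Razgon [5] showed that every CNF of bounded treewidth and bounded degree is a conjunction of two OBDDs of linear size. In particular, the hard formulas of [1] become easy.

For unbounded degree, he conjectured [5, Conjecture 1] that for every $d$ there is a class of graphs $G$ of unbounded treewidth such that every cover of $G$ by $d$ subgraphs has a member of pathwidth $\Omega_d(\operatorname{tw}(G)\log|V(G)|)$. He showed that this would give a lower bound for monotone $d$-pass programs. He also asked whether large pathwidth in every cover by two subgraphs forces conjunctions of two OBDDs for $\psi(G)$ to be exponentially large.

### New results

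**Theorem 1.**

(a) For all $k\ge1$ and $n\ge2$ there is an $n$-vertex graph $G$ of maximum degree at most $3$ and treewidth at most $k$ such that every NROBP for $\phi(G)$ has size at least
$$\left(\frac{n}{3600\,k^2\log n}\right)^{\alpha k}.$$

(b) For $k\ge11$, every CNF with $n$ variables and treewidth at most $k$ has an OBDD of size at most $2^{k+2}n^{\alpha k+1}$.

Thus, for each fixed $k\ge11$, the worst-case exponent lies between $\alpha k$ and $\alpha k+1$, for NROBPs and OBDDs alike. If $k\to\infty$ and $k=n^{o(1)}$, the worst-case size in both models is $n^{(\alpha+o(1))k}$.

**Theorem 2.** For every $d\ge1$ there are $c_d>0$ and $k_d$ such that, for every $k\ge k_d$, infinitely many graphs $G$ with $c_dk\le\operatorname{tw}(G)\le k$ have the following properties. Here $n$ is the number of variables of $\psi(G)$.

(a) If $G$ is a union of $d$ subgraphs, one of them has pathwidth at least $c_dk\log n$.

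(b) Every monotone $d$-pass program for $\psi(G)$ has size at least $n^{c_dk}$.

(c) If $\psi(G)$ is a conjunction of $d$ OBDDs, in arbitrary and possibly different orders, one of them has size at least $n^{c_dk}$.

Part (a) proves Razgon's conjecture. Part (c) assumes no monotonicity, and its proof (Lemma 9) answers his question on conjunctions.

Erasing the negative labels of an NROBP for a monotone function does not change the function. So the case $d=1$ of (b) covers all NROBPs, and (b) extends the $n^{\Omega(k)}$ bound of [1] to any constant number of passes. I do not resolve the question for unrestricted read-$d$ programs, and I make no attempt to optimise $c_d$.

## 2. Preliminaries

An edge *crosses* a set $X$ if exactly one of its ends is in $X$. The *matching width* $\operatorname{mw}(G)$ is the largest $w$ such that every ordering of $V(G)$ has a prefix crossed by a matching of size $w$. It does not increase on passing to a subgraph. By [4], it is related to pathwidth by
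$$\operatorname{pw}(G)/2\le \operatorname{mw}(G)\le\operatorname{pw}(G)+1. \tag{1}$$

For a set $X$ of variables, an *$X$-rectangle* is the product of a set of assignments to $X$ and a set of assignments to the other variables. We use the following fact.

$(*)$ If a clause holds throughout an $X$-rectangle, then its part inside $X$ holds throughout, or its part outside $X$ holds throughout.

Indeed, otherwise we could combine two members of the rectangle to falsify the clause.

For an arc $\beta$ of a program, let $R_\beta$ be the set of assignments accepted by a path through $\beta$. The next lemma avoids the usual conversion to a uniform program, which would cost a factor of $n$.

**Lemma 3.** For every source–sink path $P$ of an NROBP there is an ordering of the variables with the following property. For each nonempty prefix $X$, there is an arc $\beta$ of $P$ such that $R_\beta$ is an $X$-rectangle.

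*Proof.* For a node $a$ other than the sink, let $L(a)$ be the set of variables occurring on paths from the source to $a$. Let $L(\text{sink})$ contain all variables. These sets increase along $P$.

Order the variables by when they enter these sets. If an arc $(a,a')$ of $P$ is labelled, its variable belongs to $L(a')\setminus L(a)$. Put it first in that group.

Given $X$, choose $\beta=(a,a')$ on $P$ with $L(a)\subsetneq X\subseteq L(a')$. Every path through $\beta$ reads only variables of $X$ up to and including $\beta$. Afterwards it reads only variables outside $L(a')$. Hence $R_\beta$ is an $X$-rectangle. ∎

## 3. Proof of Theorem 1(a)

We first show that, after subdividing edges, each unit of matching width costs almost a full bit.

**Lemma 4.** Let $G$ be obtained from $H$ by replacing every edge by a path with at least $\ell\ge1$ internal vertices. Every NROBP for $\phi(G)$ has size at least $\bigl(2/(1+1/\ell)\bigr)^{\operatorname{mw}(H)}$.

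*Proof.* Choose a random assignment as follows, with all choices independent. Give each vertex of $H$ a uniform bit. On each replacement path, choose a uniform internal vertex, the *break*, and give it value $1$. From each end of the path, let the values alternate until the break is reached.

Every edge of $G$ contains a break or has ends of opposite value. So the assignment satisfies $\phi(G)$.

A given vertex of a replacement path is a uniform bit, conditional on the break being elsewhere. It therefore has value $1$ with probability at most $p=(1+1/\ell)/2$. The assignments on vertex-disjoint replacement paths are mutually independent.

Let $w=\operatorname{mw}(H)$. Take any satisfying assignment and a path accepting it. By Lemma 3, the assignment lies in an $X$-rectangle $R_\beta$ such that $w$ disjoint edges of $H$ cross $X$. Each of their replacement paths contains an edge of $G$ crossing $X$. By $(*)$, each contains a vertex equal to $1$ throughout $R_\beta$. Hence $\Pr[R_\beta]\le p^w$.

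The sets $R_\beta$ of probability at most $p^w$ thus cover all satisfying assignments. So there are at least $p^{-w}$ arcs. ∎

Next we construct graphs whose matching width grows by $k$ whenever their size triples. The "middle branch" argument goes back to Parsons [8], and a version of it appears in [1].

**Lemma 5.** For $k\ge1$ and $j\ge0$ there is a graph $H$ with maximum degree at most $3$, treewidth at most $k$, fewer than $45k^23^j$ vertices, and $\operatorname{mw}(H)\ge kj$.

*Proof.* Let $h=\lceil\log_3(2k)\rceil$, and let $T$ be the complete ternary tree of height $h+j$. It has fewer than $9k3^j$ nodes.

Form a tree $T'$ by replacing each node $x$ by a path $x^1x^2x^3x^4x^5$. If $x$ has children $y_1,y_2,y_3$, join $x^{i+2}$ to $y_i^1$ for $i=1,2,3$.

The graph $H$ has vertex set $V(T')\times[k]$. It consists of $k$ copies of $T'$, called *lanes*, together with the following edges for each $x\in V(T)$ and $1\le i<k$:
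$$(x^1,i)(x^1,i+1)\ \text{ if $i$ is odd},\qquad (x^2,i)(x^2,i+1)\ \text{ if $i$ is even}.$$
The degree and size bounds are immediate. The *column* of $x$ is $\{x^1,\dots,x^5\}\times[k]$. Columns are disjoint and connected, and each meets every lane.

For a tree decomposition, take a bag $\{t\}\times[k]$ at each node $t$ of $T'$. Along each edge $tt'$, insert the bags
$$\{(t',1),\dots,(t',i),(t,i),\dots,(t,k)\},\qquad i=1,\dots,k.$$
This decomposition has width $k$.

Fix an ordering of $V(H)$. Let $H_x$ be the subgraph induced by the columns of $x$ and its descendants. The following claim completes the proof.

*Claim.* If $x$ has height $h+i$, there is a prefix $X$ such that $H_x$ contains $k$ columns meeting $X$, $k$ columns meeting its complement, and a matching of size $ki$ crossing $X$.

For $i=0$ there are at least $2k$ columns. Take the shortest prefix meeting $k$ of them.

For $i>0$, induction gives prefixes for the three children of $x$. Name the children so that these prefixes satisfy $X_1\subseteq X_2\subseteq X_3$. Put $X=X_2$ and $H'=H_x-V(H_{y_2})$.

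The graph $H'$ has $k$ columns meeting $X$, supplied by $y_1$, and $k$ columns meeting the complement, supplied by $y_3$. Each lane of $H'$ is connected. If every lane of $H'$ meets both sides, each contains a crossing edge. Otherwise some lane lies wholly on one side, and then each of the $k$ columns meeting the other side contains a crossing edge.

In both cases $H'$ has $k$ disjoint crossing edges. Add them to the $k(i-1)$ in $H_{y_2}$. ∎

*Proof of Theorem 1(a).* If $n\le3600k^2\log n$, the bound is at most $1$ and a path will do. Otherwise let $\ell=\lceil\log n\rceil\le2\log n$, and let $j$ be the largest integer with $120k^2\ell3^j\le n$. Then $0\le j\le\ell$.

Take $H$ from Lemma 5. Subdividing every edge $\ell$ times gives at most $\frac52\ell|V(H)|\le n$ vertices. Subdivide further to obtain a graph $G$ with exactly $n$ vertices. The degree and treewidth bounds are preserved. By Lemma 4, every NROBP for $\phi(G)$ has size at least
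$$2^{kj}e^{-kj/\ell}\ \ge\ (3^j)^{\alpha k}e^{-k}\ \ge\ \left(\frac{n}{360\,e^{1/\alpha}k^2\ell}\right)^{\alpha k}.$$
Since $e^{1/\alpha}<5$, the result follows. ∎

## 4. Proof of Theorem 1(b)

We use a weighted form of the classical $\log_3 n+O(1)$ bound on the pathwidth of trees [9]. Put $q=2^{k+1}$ and $\gamma=\alpha k+1$.

*Claim.* A tree decomposition with $m$ nodes and width at most $k$ can be converted into a path decomposition $(Y_i)$ with $\sum_i2^{|Y_i|}\le qm^\gamma$.

This is clear for $m=1$. For $m\ge2$, root the tree at a centroid, so that every child subtree has at most $m/2$ nodes. Form a path $P$ through the root by descending into its two largest child subtrees, or into one if there is only one. Always continue into a largest child subtree until a leaf is reached.

Let $m_1,m_2,\dots$ be the sizes of the components left after deleting $P$. The third largest child subtree of the root has size at most $m/3$. Every other component has size at most $m/4$. Hence
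$$\sum_i m_i^\gamma\le(m/3)^\gamma+m(m/4)^{\gamma-1}.$$

Traverse $P$. At each node, list its bag $B$. Then list the inductively obtained path decompositions of the components attached to that node, adding $B$ to all their bags. The result is a path decomposition. Since $|P|\le m\le2^{1-\gamma}m^\gamma$, its cost is at most
$$q|P|+q^2\sum_i m_i^\gamma\le qm^\gamma\left(2^{-\alpha k}+\tfrac23+2^{1-(2\alpha-1)k}\right).$$
For $k\ge11$ the bracket is less than $0.01+0.67+0.28<1$. This proves the claim.

Apply the claim to a tree decomposition of the primal graph with at most $n$ nodes. Every clause is a clique, so it lies in some $Y_i$.

In stage $i$, the OBDD reads the variables that first appear in $Y_i$. It remembers the values of the variables of $Y_i$ read so far. At the end of the stage it rejects if a clause within $Y_i$ is false. Stage $i$ needs fewer than $2^{|Y_i|}$ decision nodes, so there are at most $2qn^\gamma$ arcs. ∎

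## 5. Edge colourings of graphs of bounded treewidth

Let $\operatorname{mw}_d(G)$ be the largest $w$ such that every colouring of $E(G)$ with $d$ colours has a monochromatic subgraph of matching width at least $w$.

**Theorem 6.** For every $d$ and every sufficiently large $k$, there are infinitely many graphs $G$ with
$$\Omega_d(k)\le\operatorname{tw}(G)\le k,\qquad \operatorname{mw}_d(G)=\Omega_d(k\log|V(G)|).$$

The graph is built along a tree, and each node is joined to boundedly many ancestors. Given a colouring, we walk down the tree, choosing which ancestors to keep. The choices will produce a long nested sequence of highly connected monochromatic subgraphs, with a loss of matching width at every step.

### 5.1 Construction

Put $g=8d^2$. By Ramsey's theorem, choose $b$ so that every graph on $b$ vertices has a triangle or an independent set of size $g$.

Call a sequence $p_0,\dots,p_r$ in $\mathbb Z_{\ge0}^g$ *admissible* if it is strictly decreasing in lexicographic order and the coordinates of each $p_i$ sum to at most $g^{2^i}$. Admissible sequences form a finitely branching tree. It has no infinite branch, because lexicographic order is a well-order. By König's lemma, $r$ is bounded by some $\rho=\rho(d)$. Put $K=2^{\rho+1}$.

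For $D\ge1$, build a rooted tree $T$ with levels $1,\dots,D+1$. Each node $x$ carries a set $N(x)$ of proper ancestors, which is empty at the root. If $x$ has level at most $D$, then for every $Q\subseteq N(x)\cup\{x\}$ with $|Q|\le K$, it has $b$ children $y$ with $N(y)=Q$.

Let $B$ be the graph on $V(T)$ joining each $x$ to the members of $N(x)$. The bags $N(x)\cup\{x\}$ form a tree decomposition of $B$.

For an integer $\theta\ge1$, let $m=32d^3\theta$. Obtain $G$ by replacing every vertex of $B$ by a *block* of $m$ vertices, and every edge by a complete bipartite graph. Then
$$m\le\operatorname{tw}(G)<(K+1)m,\qquad |V(G)|\le m(2^{K+1}b)^{D+1}. \tag{2}$$
We shall prove
$$\operatorname{mw}_d(G)\ge\frac{\theta D}{g(\rho+1)}. \tag{3}$$
Theorem 6 follows by taking $\theta=\lfloor k/(32d^3(K+1))\rfloor$ and any $D\ge\log m$.

### 5.2 Highly connected pieces

Fix a $d$-colouring of $E(G)$. For each edge $e$ of $B$, some colour has average degree at least $m/d=4g\theta$ in the corresponding $K_{m,m}$.

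Mader's theorem [10] states that a graph of average degree at least $4\kappa$ has a $\kappa$-connected subgraph. So we can fix a monochromatic $g\theta$-connected subgraph $H_e$ of this $K_{m,m}$. Its minimum degree is at least $g\theta$, so it has at least $g\theta$ vertices in each of its two blocks. Also $\operatorname{mw}(H_e)\ge\theta$, since the first $\theta$ vertices of any ordering can be matched greedily to later vertices.

Define an auxiliary graph $\mathcal A$ with vertex set $E(B)$. Distinct $e,f$ are adjacent in $\mathcal A$, or *linked*, if $H_e$ and $H_f$ have the same colour and share at least $\theta$ vertices. Linked edges share an end in $B$.

**(F1)** Among any $g$ edges of $B$ with a common end $x$, two are linked.

To see this, record for each edge $e$ the vertices of $H_e$ in the block of $x$, paired with the colour of $H_e$. This gives $g$ subsets, each of size at least $g\theta$, of a set of size $dm$. If no two edges were linked, their union would have size at least
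$$g^2\theta-\binom g2\theta>g^2\theta/2=dm,$$
which is impossible.

For a nonempty connected set $C$ in $\mathcal A$, put
$$U(C)=\bigcup_{e\in C}H_e,\qquad \mu(C)=\operatorname{mw}(U(C))\ge\theta.$$
The graph $U(C)$ is monochromatic. It is $\theta$-connected, because the union of two $\theta$-connected graphs sharing at least $\theta$ vertices is $\theta$-connected.

Let $T_x$ be the subtree rooted at $x$, and let $E_x$ be the set of edges of $B$ with both ends in $T_x$. A *piece of $x$* is the vertex set of a component of $\mathcal A[E_x]$ that contains an edge of $B$ incident with $x$. By (F1), each node has at most $g$ pieces.

**(F2)** Let $u$ be a proper ancestor of $v$. If a piece of $u$ meets a piece of $v$, it contains it.

This holds because a piece of $v$ is connected in $\mathcal A[E_u]$.

A *selection* on a set $S$ of nodes consists of one piece of each node of $S$. It is *narrow* if it has no $g+1$ pairwise disjoint members. Restrictions of narrow selections are narrow.

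**(F3)** Every set $N(y)$ has a narrow selection.

For $u\in N(y)$, select the piece of $u$ containing $uy$. Among any $g$ of these edges, two are linked by (F1). Call them $uy$ and $vy$, with $u$ an ancestor of $v$. Then both selected pieces contain $vy$.

### 5.3 Good children

Call a child $y$ of $x$ *good* if $\mu(c)\ge\mu(C)+\theta$ whenever a piece $c$ of $x$ contains a component $C$ of $\mathcal A[E_y]$.

**Lemma 7.** Among any $b$ children of $x$, at least one is good.

*Proof.* Suppose not. For each of these children $y$, take witnesses $C_y\subseteq c_y$ with $\mu(c_y)<\mu(C_y)+\theta$.

The piece $c_y$ contains an edge incident with $x$, so $c_y\ne C_y$. Hence some $e_y\in c_y\setminus C_y$ is linked to a member of $C_y$. This edge lies in $E_x\setminus E_y$ and has an end in $T_y$. Since edges of $B$ join ancestors to descendants, $e_y$ joins $x$ to $T_y$.

By (F1) and the choice of $b$, three of the edges $e_y$ are pairwise linked. Call them $e_1,e_2,e_3$, with components $C_1,C_2,C_3$. All of these lie in one piece $c$ of $x$. The graphs $U(C_i)$ are vertex-disjoint. Let $p=\min_i\mu(C_i)\ge\theta$.

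Take any ordering of the vertices of $U(c)$. For each $i$, choose a prefix $X_i$ crossed by a matching of size $p$ in $U(C_i)$. Renumber so that $X_1\subseteq X_2\subseteq X_3$. The graph
$$F=U(C_1\cup C_3\cup\{e_1,e_3\})$$
is $\theta$-connected and is vertex-disjoint from $U(C_2)$. It has at least $\theta$ vertices in $X_2$, from $U(C_1)$, and at least $\theta$ outside $X_2$, from $U(C_3)$.

By Menger's theorem, $F$ has $\theta$ disjoint paths between the two sides, and hence $\theta$ disjoint edges crossing $X_2$. Adding the matching in $U(C_2)$ shows that $\mu(c)\ge p+\theta$. This contradicts the choice of the witnesses. ∎

### 5.4 Choosing which ancestors to keep

We construct a branch $x_1,\dots,x_{D+1}$ of $T$, starting at the root. The part already constructed is summarised by records, which are merged as in a binary counter.

A *record of rank $r$* is a triple $(J,S,\mathcal I)$. Here $J$ is an interval of the branch, $S\subseteq J$, and $\mathcal I$ is a family of nonempty sets. Each member of $\mathcal I$ consists of at most $g$ pairwise disjoint pieces of nodes of $S$. The *profile* of $\mathcal I$ is $(n_1,\dots,n_g)$, where $n_i$ counts its members of size $i$. We require:

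- **(R1)** $|S|\le2^r$, and the profile is the last term of an admissible sequence $p_0,\dots,p_r$. In particular, $|\mathcal I|\le g^{2^r}$ and $r\le\rho$.
- **(R2)** Every narrow selection on $S$ has some $I\in\mathcal I$ as a subset.
- **(R3)** For every $I\in\mathcal I$ and every $x\in J$, some piece of $x$ contains a piece belonging to $I$.

A single node $x$ gives a record of rank $0$: take $J=S=\{x\}$ and $\mathcal I=\{\{c\}:c\text{ is a piece of }x\}$.

**Merging.** Let $(J,S,\mathcal I)$ and $(J',S',\mathcal I')$ have the same rank $r$, with $J'$ immediately below $J$. We produce a record on $J\cup J'$ of rank $r$ or $r+1$.

For $I\in\mathcal I$ and $I'\in\mathcal I'$, put
$$I*I'=I'\cup\{c\in I: c\text{ is disjoint from every piece in }I'\}.$$
The pieces in $I*I'$ are pairwise disjoint. By (F2), every piece in $I\cup I'$ contains a piece in $I*I'$. Therefore $I*I'$ satisfies the condition in (R3) for all $x\in J\cup J'$.

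Call $I'$ *stable* if $I*I'=I'$ for some $I\in\mathcal I$.

*Case 1: every member of $\mathcal I'$ is stable.* Then $(J\cup J',S',\mathcal I')$ is a record of rank $r$. Conditions (R1) and (R2) are inherited, and (R3) follows from stability.

*Case 2: some member of $\mathcal I'$ is unstable.* Form $\mathcal I''$ by keeping the stable members and replacing each unstable $I'$ by all sets $I*I'$ with $I\in\mathcal I$ and $|I*I'|\le g$. We check that $(J\cup J',S\cup S',\mathcal I'')$ is a record of rank $r+1$.

Condition (R3) holds because every member of $\mathcal I''$ has the form $I*I'$.

For (R2), a narrow selection on $S\cup S'$ includes some $I\in\mathcal I$ and some $I'\in\mathcal I'$. If $I'$ is stable, we are done. Otherwise the selection includes $I*I'$, which has at most $g$ members by narrowness and so belongs to $\mathcal I''$.

For (R1), we have $|S\cup S'|\le2^{r+1}$ and $|\mathcal I''|\le g^{2^r}g^{2^r}=g^{2^{r+1}}$. Each unstable set is replaced only by strictly larger sets. If $i$ is the least size of an unstable set, then $n_1,\dots,n_{i-1}$ are unchanged and $n_i$ decreases. So the new profile extends the admissible sequence of $\mathcal I'$.

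**The walk.** Maintain a stack of records whose intervals partition the branch so far, with the most recent interval on top. Between steps, ranks strictly decrease from bottom to top. For $t=1,\dots,D$, do the following.

1. Push the rank-$0$ record of $x_t$. While the top two ranks are equal, merge those records. This restores the strict decrease of ranks.
2. Let $Q_t$ be the union of the sets $S$ on the stack. Then $Q_t\subseteq N(x_t)\cup\{x_t\}$ and $|Q_t|\le\sum_{r\le\rho}2^r<K$.
3. By Lemma 7, choose a good child $x_{t+1}$ of $x_t$ with $N(x_{t+1})=Q_t$.

**Proof of (3).** By (F3), the set $Q_D=N(x_{D+1})$ has a narrow selection. By (R2), every family $\mathcal I$ on the final stack is therefore nonempty. Choose one member of each. Together these contain at most $g(\rho+1)$ pieces. By (R3), each of $x_1,\dots,x_D$ has a piece containing one of them.

By the pigeonhole principle, there are $s\ge D/(g(\rho+1))$ times $t_1<\dots<t_s$ and pieces $c_i$ of $x_{t_i}$ that all contain a common piece. By (F2),
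$$c_1\supseteq c_2\supseteq\dots\supseteq c_s.$$

Fix $i<s$, and let $y$ be the child of $x_{t_i}$ on the branch. The piece $c_{i+1}$ lies in a component $C$ of $\mathcal A[E_y]$. Since $C$ is connected and meets $c_i$, it is contained in $c_i$. As $y$ is good,
$$\mu(c_i)\ge\mu(C)+\theta\ge\mu(c_{i+1})+\theta.$$
Finally $\mu(c_s)\ge\theta$. So the monochromatic graph $U(c_1)$ has matching width at least $s\theta$. This proves (3) and Theorem 6. ∎

## 6. From colourings to branching programs

The first lemma is a variant of Razgon's lower bound in [5]. I include a short proof.

**Lemma 8.** A monotone $d$-pass program $Z$ for $\psi(G)$ has size at least $(4/3)^{\operatorname{mw}_{2d}(G)/3}$.

*Proof.* Let $w=\operatorname{mw}_{2d}(G)$. Give the vertices independent uniform bits, and set an edge variable to $1$ exactly when both its ends are $0$. This random assignment satisfies $\psi(G)$. For $e=uv$, each of $u\vee e$ and $v\vee e$ has probability $3/4$. Such events for disjoint edges are independent.

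For a path, consider the least positive number of read-once subpaths into which it can be cut. Let $\tau(a)\in[d]$ be the maximum of this number over paths from the source to $a$. The function $\tau$ is nondecreasing along arcs.

If an $a$–$a'$ path repeats a variable, then $\tau(a')>\tau(a)$. Indeed, append it to a path $P_0$ attaining $\tau(a)$. In any cutting of the result, the subpaths before the last already cover $P_0$.

Take a satisfying assignment and a path accepting it. Cut the path into at most $2d-1$ segments: the single arcs on which $\tau$ increases, and the maximal nonempty subpaths on which it is constant. For a segment of the first kind, let $Z_i$ be that arc. For a segment of the second kind, let $Z_i$ consist of all paths of $Z$ between its ends. Each $Z_i$ is an NROBP, determined by the first and last arcs of its segment.

Every clause is implied by some $Z_i$. Otherwise, as all labels are positive, each $Z_i$ has a source–sink path mentioning no variable of the clause. Their concatenation accepts the assignment in which exactly those three variables are $0$, a contradiction.

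Colour each edge of $G$ by an index $i$ such that $Z_i$ implies its clause. Some colour $i$ has matching width at least $w$. By Lemma 3 applied to $Z_i$, our assignment lies in an $X$-rectangle $R_\beta$ of $Z_i$ such that $w$ disjoint edges of colour $i$ cross $X$.

For each such edge $e=uv$, fact $(*)$ shows that $u\vee e$ holds throughout the rectangle or $v\vee e$ does. The rectangle thus has probability at most $(3/4)^w$. It is determined by three arcs of $Z$, and such rectangles cover all satisfying assignments. Hence $|Z|^3\ge(4/3)^w$. ∎

**Lemma 9.** If $\psi(G)$ is the conjunction of OBDDs $Z_1,\dots,Z_d$, each with at most $W$ nodes, then $\operatorname{mw}_d(G)\le16d^4\ln W$.

*Proof.* A *cut* is a pair $(i,X)$, where $X$ is a prefix of the variable order of $Z_i$. Let $\Gamma(e,i)$ be the set of cuts $(i,X)$ such that $e$ crosses $X$. Put $L=4d^2\ln W$.

**Step 1.** *Every matching $M$ has a colouring $\chi:M\to[d]$ such that each cut lies in $\Gamma(e,\chi(e))$ for at most $L$ edges $e\in M$.*

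We use the conditional information method of Bar-Yossef, Jayram, Kumar and Sivakumar [11], with natural logarithms.

Set the edge variables of $M$ to $0$. Independently for each $e\in M$, choose a uniform end $\delta_e$ and give it a uniform bit $\xi_e$. Set all remaining variables to $1$. The resulting assignment $x$ satisfies $\psi(G)$. Given $\delta=(\delta_e)$, its coordinates are independent.

Let $x^e$ be $x$ with both ends of $e$ set to $0$. It falsifies $\psi(G)$, so some $Z_i$ rejects it with probability at least $1/d$. Put $\chi(e)=i$. Let $p_e(\delta)$ be this rejection probability conditional on $\delta$. It does not depend on $\delta_e$.

Fix a cut $(i,X)$, and let $A$ be the node of $Z_i$ reached after processing the values of $x$ on $X$. Suppose $e=uv\in M$ has colour $i$, with $u\in X$ and $v\notin X$. Condition on a value of $\delta$ with $\delta_e=u$.

Continue the computation from $A$ using the values of $x^e$ outside $X$. These values are independent of $(A,\xi_e)$. If $\xi_e=1$, the combined input satisfies $\psi(G)$ and is accepted. If $\xi_e=0$, the combined input is $x^e$ and is rejected with probability $p_e(\delta)$.

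So the two conditional distributions of $A$ have total variation distance at least $p_e(\delta)$. By Pinsker's inequality, the mutual information of $A$ and $\xi_e$ for this $\delta$ is at least $p_e(\delta)^2/2$. Since $\Pr[\delta_e=u]=1/2$, averaging gives
$$\mathrm I(A;\xi_e\mid\delta)\ge\tfrac14\,\mathbb E\,p_e(\delta)^2\ge\frac1{4d^2}.$$
The bits $\xi_e$ are independent given $\delta$, so $\sum_e\mathrm I(A;\xi_e\mid\delta)\le \mathrm H(A)\le\ln W$. This proves Step 1.

**Step 2.** *From matchings to all edges.*

A *plan* consists of a colouring $\chi:E(G)\to[d]$ and a set $Y_\omega\subseteq V(G)$ for every cut $\omega$, such that $Y_\omega$ contains an end of $e$ whenever $\omega\in\Gamma(e,\chi(e))$.

Let $\nu$ be any probability distribution on cuts. Put $w(e)=\min_i\nu(\Gamma(e,i))$, and let $\chi(e)$ attain the minimum. By Step 1, every matching has total weight at most $L$.

Choose a maximal matching greedily, in order of nonincreasing weight. Every edge $e$ has an end $u$ on a matching edge $f$ with $w(f)\ge w(e)$. Assign $e$ to $u$, and put $u$ into $Y_\omega$ for all $\omega\in\Gamma(e,\chi(e))$. This defines a plan.

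The sets $\Gamma(e,\chi(e))$ for edges assigned to $u$ form at most $2d$ chains under inclusion. The chain is determined by the colour and by whether the other end of $e$ precedes or follows $u$ in that order. Their union therefore has measure at most $2d\,w(f)$. Summing over the ends of the matching edges gives
$$\mathbb E_{\omega\sim\nu}|Y_\omega|\le4dL.$$

There are finitely many plans and cuts. By the minimax theorem, there is a random plan with $\mathbb E|Y_\omega|\le4dL$ for every cut $\omega$. Give each edge its most probable colour under this random plan.

If a matching $M'$ of colour $i$ crosses a prefix $X$ of the $i$th order, then $|M'|/d\le\mathbb E|Y_{(i,X)}|\le4dL$. So every colour class has matching width at most $4d^2L=16d^4\ln W$. ∎

*Proof of Theorem 2.* Apply Theorem 6 with $2d$ colours. Since $n\le|V(G)|^2$, we obtain infinitely many graphs with
$$\operatorname{mw}_d(G)\ge\operatorname{mw}_{2d}(G)=\Omega_d(k\log n).$$
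For (a), colour each edge by one of the subgraphs containing it and apply (1). Parts (b) and (c) follow from Lemmas 8 and 9. Take $c_d$ small enough and $n$ large enough for all three conclusions. ∎
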